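\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[linesnumbered,noend]{algorithm2e}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\periph}{periph}
\DeclareMathOperator{\SCR}{SCR}

\title{\Large Proportionality of Solid Coalition Refinement under Matroid Constraints:\\ A Short Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kwacz, Papasotiropoulos and Skowron recently proved that, for ranked ballots with ties, the Solid Coalition Refinement (SCR) rule is proportional whenever the feasible outcomes form a matroid. Their proof consists of two inductions: one builds a payment scheme, and the other maintains a feasible completion for every deserving coalition. We give a short, self-contained proof that needs neither. It uses one matroid exchange and counts the voters in a family of disjoint coalitions. We also shorten and strengthen the converse: under any downward-closed constraints that are not a matroid, there is an election with no proportional outcome at all.
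\end{abstract}

\section{Introduction}

A proportionality guarantee says that a group of voters can be left with few representatives only if it is small. For party lists and the D'Hondt method, this has a classical short proof (see~\cite{BY} for background). Suppose that a party with $s$ of the $n$ voters ends with fewer than $\ell$ seats. Its quotient never drops below $q=s/\ell$. Every other party therefore has at least $q$ voters per seat, as one sees at the moment when it wins its last seat. The parties are disjoint, so together they hold at most $(n-s)/q$ seats. The Solid Coalition Refinement (SCR) rule~\cite{ALPPR,KPS} extends the D'Hondt method in two directions, and each of them obstructs this argument.

\medskip
\noindent\textbf{Ranked ballots.}
Parties are replaced by solid coalitions, that is, groups of voters who put a common set of candidates on top. A voter belongs to many such groups, so their sizes cannot simply be added.

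\medskip
\noindent\textbf{Feasibility constraints.}
Only certain sets of candidates may be elected together. Earlier choices can block all the remaining candidates of a coalition, which then drops out of the competition however high its quotient is.

\medskip
We show that the D'Hondt argument survives both changes. To handle the constraints, we stop the rule at the moment when the coalition under consideration drops out. To handle the overlaps, we read the winners backwards from that moment and extract pairwise disjoint coalitions, which take the role of the other parties.

\subsection{Contribution}

We give a new proof of the main theorem of Kwacz, Papasotiropoulos and Skowron~\cite[Theorem~4]{KPS}: SCR satisfies Proportionality for every matroid, every profile of weak orders and every way of breaking ties (Theorem~\ref{thm:main}). The proof uses only the definitions.

The original proof has two parts. The first builds fractional payments by induction, under an invariant that restricts the spending of every voter in every underrepresented coalition. We replace it with a count of disjoint groups of voters. The second shows, by another induction with a case analysis and a matroid swapping lemma, that each deserving coalition retains a feasible way to reach its entitlement. We replace it with one application of the exchange axiom.

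The same paper shows that SCR can fail Proportionality under any non-matroid constraints~\cite[Theorem~5]{KPS}, by tracing the rule on a suitable profile. We show that in this case every rule fails, already for one voter with a strict ranking (Theorem~\ref{thm:converse}), so no execution has to be traced.

\subsection{Related Work}

Proportionality for solid coalitions is due to Dummett~\cite{Dummett}, and its versions for weak orders are due to Aziz and Lee~\cite{AL20,AL21}. Aziz, Lederer, Peters, Peters and Ritossa~\cite{ALPPR} designed SCR for committee elections, modelling it on the D'Hondt method, and proved it proportional through a payment scheme. Other committee-monotone rules for ranked ballots are analyzed by Hyman~\cite{Hyman} and by Micha and Kizilkaya~\cite{MK}.

For approval ballots, Masa\v{r}\'ik, Pierczy\'nski and Skowron~\cite{MPS} defined what a group deserves under general constraints, and proved guarantees for PAV and Phragm\'en's rule under matroid constraints. Their analysis of the latter rule also considers the period in which a group still has an available candidate. Kwacz et al.~\cite{KPS} joined the two lines of work. The axiom and the version of SCR studied here are theirs, and theirs is the only earlier proof of Theorem~\ref{thm:main} that we know of.

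We keep two ingredients of the earlier proofs. One is the idea of singling out, in each step, the last picked coalition whose value reaches a threshold. It comes from the payment scheme of~\cite{ALPPR,KPS}, where this coalition pays for the winner. Our Lemma~\ref{lem:sponsor} is the combinatorial fact behind that choice, stated and proved without budgets. The other is to test the axiom on the part of a partial outcome that lies outside the periphery, as is done inside the second induction of~\cite{KPS}. What we add is the choice of a single partial outcome and the backward extraction of disjoint coalitions. This extraction follows the greedy pattern of the finite Vitali covering lemma~\cite[Lemma~7.3]{Rudin}. The ranking used for Theorem~\ref{thm:converse} is the standard one from the greedy characterization of matroids~\cite{Edmonds,Gale}.

\section{Election Setting}

We work in the model of~\cite{KPS}. An \emph{election} $E=(C,N,\mathcal F,\mathcal R)$ has a finite set $C$ of candidates, a set $N$ of $n\geq1$ voters, a nonempty family $\mathcal F\subseteq 2^C$ of \emph{feasible outcomes}, and a weak order $\succeq_i$ on $C$ for each voter $i$; these orders form the profile $\mathcal R$. As in the analysis of SCR in~\cite{KPS}, the family $\mathcal F$ is \emph{downward closed} throughout: subsets of feasible sets are feasible.

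\section{Proportionality Guarantees}

We first recall the groups that the axiom protects, and then the axiom itself.

\begin{definition}
A pair $(S,X)$ with $\emptyset\neq S\subseteq N$ and $X\subseteq C$ is a \emph{solid coalition} if $x\succeq_i y$ for all $i\in S$, $x\in X$ and $y\in C\setminus X$. Its \emph{periphery} is
\[
\periph(S,X)=\{c\in C: c\succeq_i x\text{ for some }i\in S\text{ and }x\in X\}.
\]
In particular, $X\subseteq\periph(S,X)$.
\end{definition}

\begin{definition}\label{def:prop}
Let $W\in\mathcal F$ and let $\ell$ be a positive integer. A solid coalition $(S,X)$ \emph{deserves $\ell$ candidates in $W$} if each $T\subseteq W$ satisfies at least one of the following conditions:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $X'\cup T\in\mathcal F$ for some $X'\subseteq X$ with $|X'|\geq\ell$;
\item $\frac{|S|}{n}>\frac{\ell}{|T|+\ell}$.
\end{enumerate}
The outcome $W$ satisfies \emph{Proportionality} if $|W\cap\periph(S,X)|\geq\ell$ whenever a solid coalition $(S,X)$ deserves $\ell$ candidates in $W$.
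\end{definition}

\subsection{The SCR Rule under General Constraints}

SCR elects candidates $w_1,w_2,\dots$, one per \emph{step}. Write $W_t=\{w_1,\dots,w_t\}$, so that $W_0=\emptyset$. A candidate $c$ is \emph{electable in step $t$} if $c\notin W_{t-1}$ and $W_{t-1}\cup\{c\}\in\mathcal F$. In step $t$, coalitions are compared by the D'Hondt quotient
\[
\rho(W_{t-1},S,X)=\frac{|S|}{|W_{t-1}\cap\periph(S,X)|+1}.
\]
Algorithm~\ref{alg:scr} states the rule. Ties may be broken arbitrarily. Within a step the set $D$ only shrinks, so $w_t$ lies in every set $D$ that occurs in step $t$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\For{$t=1,2,\dots$}{
  \lIf{no candidate is electable in step $t$}{\Return $W_{t-1}$}
  $D\gets C$\;
  \While{$D$ contains at least two electable candidates}{
    \emph{pick} a solid coalition $(S,X)$ that maximizes $\rho(W_{t-1},S,X)$ among those for which $X\subsetneq D$ and $X$ contains an electable candidate\;
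    $D\gets X$\;
  }
  $w_t\gets$ the only electable candidate in $D$\;
}
\caption{The SCR rule of~\cite{ALPPR}, as extended to constraints in~\cite{KPS}.}
\label{alg:scr}
\end{algorithm}

\begin{definition}
The family $\mathcal F$ is a \emph{matroid} if it satisfies the \emph{exchange axiom}: whenever $A,B\in\mathcal F$ and $|A|<|B|$, some $b\in B\setminus A$ has $A\cup\{b\}\in\mathcal F$.
\end{definition}

\begin{theorem}[Kwacz, Papasotiropoulos and Skowron]\label{thm:main}
If $E=(C,N,\mathcal F,\mathcal R)$ is an election and $\mathcal F$ is a matroid, then the outcome $\SCR(E)$ satisfies Proportionality.
\end{theorem}

\begin{proof}
Let $W=\SCR(E)$, and let $(S,X)$ be a solid coalition with $|W\cap\periph(S,X)|<\ell$. Take the smallest $k\in\{0,\dots,|W|\}$ such that no member of $X$ is electable in step $k+1$, and put
\[
T=W_k\setminus\periph(S,X).
\]
We show that $T$ violates both conditions of Definition~\ref{def:prop}, so that $(S,X)$ does not deserve $\ell$ candidates.

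\medskip
\noindent\textbf{Condition (a) fails.}
A set $X'$ as in (a) is disjoint from $T$, so $|X'\cup T|\geq\ell+|T|>|W_k|$. By the exchange axiom, some member of $(X'\cup T)\setminus W_k\subseteq X$ is electable in step $k+1$. This contradicts the choice of $k$.

\medskip
\noindent\textbf{Condition (b) fails.}
With $q=|S|/\ell$, we have to show that $q|T|\leq n-|S|$. Call a solid coalition $(V,Y)$ \emph{strong in step $t$} if $Y$ contains a candidate electable in step $t$ and $\rho(W_{t-1},V,Y)\geq q$. The coalition $(S,X)$ is strong in steps $1,\dots,k$. A coalition that is strong in one step is strong in all earlier steps, because the sets $W_t$ grow and $\mathcal F$ is downward closed. If step $t$ picks any strong coalitions, call the last of them the \emph{sponsor} of $w_t$ and denote it by $(S_t,X_t)$.

\begin{lemma}\label{lem:sponsor}
If $(V,Y)$ is strong in step $t$ and $w_t\notin\periph(V,Y)$, then $w_t$ has a sponsor and $S_t\cap V=\emptyset$.
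\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sponsor}]
Suppose that $Y\subseteq D$ at some point of step $t$. Since $w_t\in D\setminus Y$, we have $Y\subsetneq D$, and $D$ contains two electable candidates. So the rule makes another pick, with $(V,Y)$ among its options, and this pick is strong. For $D=C$, this shows that the sponsor exists. No strong pick follows the sponsor, so there is some $y\in Y\setminus X_t$. Every voter in $S_t$ weakly prefers $w_t$ to $y$, because $w_t\in X_t$. No voter in $V$ does, because $w_t\notin\periph(V,Y)$.
\end{proof}

Now cross out the members of $T$ by repeating the following until none remains. Let $w_t$ be the remaining member that was elected last. By Lemma~\ref{lem:sponsor} applied to $(S,X)$, it has a sponsor and $S_t\subseteq N\setminus S$. \emph{Record} $t$, and cross out the remaining members that lie in $\periph(S_t,X_t)$. These include $w_t$ and all belong to $W_t$, so their number is at most
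\begin{equation}\label{eq:count}
|W_{t-1}\cap\periph(S_t,X_t)|+1\;\leq\;\frac{|S_t|}{q},
\end{equation}
where the inequality holds because the sponsor is strong.

Suppose that $t<u$ are both recorded. Then $w_t$ survived the crossing out for $u$, so $w_t\notin\periph(S_u,X_u)$. The coalition $(S_u,X_u)$ is strong in step $u$, hence in step $t$, and Lemma~\ref{lem:sponsor} gives $S_t\cap S_u=\emptyset$. The sets $S_t$ with $t$ recorded are thus pairwise disjoint subsets of $N\setminus S$, and summing~\eqref{eq:count} yields
\[
q|T|\;\leq\sum_{t\text{ recorded}}|S_t|\;\leq\; n-|S|.\qedhere
\]
\end{proof}

The matroid assumption cannot be weakened, either for SCR or for any other rule. The following statement implies~\cite[Theorem~5]{KPS} and is proved in Appendix~\ref{app:proofs}.

\begin{theorem}\label{thm:converse}
Let $\mathcal F\subseteq 2^C$ be a nonempty downward-closed family that is not a matroid. For every $n\geq1$, there is an election $(C,N,\mathcal F,\mathcal R)$ with $n$ voters and strict rankings in which no feasible outcome satisfies Proportionality.
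\end{theorem}

\section{Conclusion}

SCR is proportional for the same reason as the D'Hondt method. The seats that a coalition loses while it can still compete are accounted for by disjoint groups of other voters, each with at least $q$ voters per seat. This count is valid under all downward-closed constraints. The exchange axiom is needed only to show that the lost seats block the coalition's claim, and by Theorem~\ref{thm:converse} no rule can do without it. A guarantee that always holds under non-matroid constraints will therefore require a weaker axiom.

\appendix
\section{Technical Appendix}

\subsection{Omitted Proofs}\label{app:proofs}

\subsubsection{Proof of Theorem~\ref{thm:converse}.}

Choose $A,B\in\mathcal F$ such that $|A|<|B|$ and $A\cup\{b\}\notin\mathcal F$ for every $b\in B\setminus A$. Downward closure gives $A\neq\emptyset$. Let all voters submit the same strict ranking, which lists $A$ first, then $B\setminus A$, and then the other candidates. For $X\in\{A,A\cup B\}$, the pair $(N,X)$ is a solid coalition with periphery $X$. Condition (b) holds for it whenever $T\neq\emptyset$, so it deserves $\ell$ candidates in every outcome as soon as $X$ contains a feasible set of size $\ell$. A proportional outcome $W$ would therefore satisfy
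\[
|W\cap A|\geq|A|\qquad\text{and}\qquad|W\cap(A\cup B)|\geq|B|>|A|.
\]
Then $W$ contains $A\cup\{b\}$ for some $b\in B\setminus A$, so $W$ is infeasible.\qed

\subsection{Additional Details}

\paragraph{Nonempty coalitions.}
The requirement $S\neq\emptyset$ is implicit in~\cite{KPS}. Without it, every nonempty outcome $W$ would violate the axiom through the pair $(\emptyset,W)$. The requirement does not affect the rule, since empty groups have quotient $0$ and a nonempty option is always available. Indeed, every set $D$ in Algorithm~\ref{alg:scr} forms a solid coalition with some single voter $i$. If $D$ contains two electable candidates and $d$ is one of $i$'s least preferred members of $D$, then $(\{i\},D\setminus\{d\})$ is an option. This also shows that the rule is well defined.

\paragraph{Families that are not downward closed.}
For such a family $\mathcal F$, Kwacz et al.\ run SCR on the downward closure $\mathcal F'$. If $\mathcal F'$ is a matroid, the outcome is proportional with respect to $\mathcal F$ as well. It is maximal in $\mathcal F'$ and hence lies in $\mathcal F$, and a set $T$ that violates (a) for $\mathcal F'$ also violates it for $\mathcal F\subseteq\mathcal F'$.

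\paragraph{The bound obtained from the payment scheme.}
The proof that (b) fails uses only downward closure and the fact that $(S,X)$ is strong in steps $1,\dots,k$. It therefore applies to any step $k\leq|W|$ in which some member of $X$ is electable, with $\ell=|W_k\cap\periph(S,X)|+1$. In this case $|T|+\ell=k+1$, and we obtain $\rho(W_k,S,X)\leq n/(k+1)$. This is~\cite[Lemma~1]{KPS}. For committees of size $k$, it is equivalent to the inclusion PSC guarantee of~\cite{ALPPR}, so that result also follows without payments.

\end{document}
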